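\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, url}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{The Double Swapping Trick on Degree-Constrained Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N_j$ be the number of $j$-edge spanning subgraphs of a graph in which every vertex degree lies in a prescribed interval. Wagner conjectured that the sequence $N_j$ is always log-concave, as it is for matchings by the Heilmann--Lieb theorem. We prove the conjecture in a stronger and sharp form: if the graph has $m$ edges, then $N_j/\binom mj$ is log-concave. The proof superimposes two configurations, as in Zhao's swapping trick, but does so twice, which removes the need to make the swap invertible. The same method gives log-concavity for the number of subgraphs with prescribed degrees, and it allows arbitrary log-concave weights. None of the results requires the graph to be bipartite.
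\end{abstract}

\section{Introduction} \label{sec:intro}

\subsection{From matchings to factors}

Let $G=(V,E)$ be a finite graph with $m$ edges, and let $f,g\colon V\to\ZZ_{\ge0}$. An \emph{$(f,g)$-factor} of $G$ is a set $F\subseteq E$ such that
\[
  f(v)\le \deg_F(v)\le g(v)\qquad\text{for all } v\in V.
\]
Matchings, $b$-matchings and edge covers are examples. Write $N_j$ for the number of $(f,g)$-factors with exactly $j$ edges.

\begin{question}
What can be said about the shape of the sequence $N_0,N_1,\dots,N_m$?
\end{question}

For matchings there is a classical answer.

\begin{theorem}[Heilmann--Lieb \cite{HL}]
If $f\equiv0$ and $g\equiv1$, then $\sum_j N_jt^j$ has only real zeros. In particular, $N_j^2\ge N_{j-1}N_{j+1}$ for all $j$.
\end{theorem}

Real-rootedness does not survive in general. The star $K_{1,3}$ with $f\equiv0$ and $g\equiv2$ gives $1+3t+3t^2$. Wagner conjectured that the inequality survives.

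\begin{conjecture}[Wagner \cite{W04}; see also \cite{W09}] \label{conj:wagner}
For every graph $G$ and all $f,g$, we have $N_j^2\ge N_{j-1}N_{j+1}$ for all $j$.
\end{conjecture}

Earlier work on the conjecture has mostly located the zeros of $\sum_jN_jt^j$. They are real when $g\le f+1$, which settles that case \cite{W04,W09}. When $g\le f+2$ they lie in the closed left half-plane. This was shown by Ruelle \cite{Ruelle} for $f\equiv0$, $g\equiv2$, and by Wagner in general, and it is not enough for log-concavity.

The closest earlier result comes from another direction. Leake and Mohammadi Yekta \cite{LM} recently proved that the number of lattice points of a totally unimodular system is log-concave as the right-hand side moves along a line. This answers, along lines, a question of Barvinok \cite{Barvinok} on contingency tables and integer flows. The factors of a bipartite graph are integer flows, so Conjecture~\ref{conj:wagner} for bipartite $G$ can be deduced from their theorem. The incidence matrix of a non-bipartite graph is not totally unimodular, and log-concavity along lines is false for such graphs (Example~\ref{ex:triangles}).

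In this paper we prove Conjecture~\ref{conj:wagner} for all graphs, with the best possible extra factor. We also give a form of log-concavity along lines that does hold for all graphs.

\subsection{Motivation of technique}

Zhao's bipartite swapping trick \cite{Zhao} compares two counts by an injection. One lays two configurations on top of each other and exchanges their values at a suitable set of sites. In \cite{Zhao} the sites are vertices, and a pair of independent sets of $G$ becomes an independent set of $G\times K_2$. The exchange can be undone because the set of sites is computed from a graph of conflicts, and the exchange leaves that graph unchanged.

A similar exchange can be tried with edges as the sites. Take a red factor with $j+1$ edges and a blue factor with $j-1$ edges, and discard the common edges. If the factors are matchings, then what remains is a union of alternating paths and cycles. Swapping the colors on a path with one extra red edge gives two matchings with $j$ edges. The paths do not depend on the colors, so this can be made into an injection, as Krattenthaler \cite{Kratt} showed.

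For general factors we can still pair red edges with blue edges at each vertex and swap along an alternating trail. The result is a valid pair of factors. However, the trails now depend on the colors, and it is not clear how to undo the swap. Choosing pairings consistently is the subject of McQuillan's winding technique \cite{McQ}, which has been carried out only for small degree bounds \cite{HLZ}.

We avoid the difficulty by swapping a second time. Fix the union and the intersection of the two factors. Suppose that there are $P$ colorings of the unbalanced kind and $Q$ of the balanced kind, so that we want $P\le Q$. Now lay two \emph{colorings} of the same kind on top of each other. If they are distinct, then the edges on which they agree form a smaller instance of the same problem. Induction gives
\[
  P(P-1)\le Q(Q-1).
\]
This implies $P\le Q$ unless $P=1$ and $Q=0$. To rule out that case we only need one swap to exist, and it no longer matters whether the swap can be undone.

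Proving an inequality by passing to the sum and difference of two copies is an old device in analysis; see Lieb \cite{Lieb}. We claim no priority for its use in the totally unimodular setting, for which we refer to \cite{LM}. In the last step of our proof, an inequality for complementary pairs of sets is turned into ultra log-concavity. That implication is due to Kahn and Neiman \cite{KN}, and we include a short proof of the form we need.

\medskip

\noindent\emph{Outline of paper.} Section~\ref{sec:results} states the results. Section~\ref{sec:trick} sets up the double swapping trick, and Section~\ref{sec:trails} supplies the single swaps that it needs. Section~\ref{sec:size} proves Wagner's conjecture, and Section~\ref{sec:degrees} treats prescribed degrees. Weights are added in Section~\ref{sec:weighted}.

\medskip

\noindent\emph{Notation and convention.} Graphs may have loops and parallel edges. Every edge has two half-edges, so a loop contributes $2$ to a degree. For $x\in\ZZ^E$, let $\partial x(v)$ be the sum of $x_e$ over the half-edges at $v$, and put
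\[
  \sigma(x)=\sum_{e\in E}x_e,\qquad \Gamma x=(x,\partial x)\in\ZZ^{E\sqcup V}.
\]
We identify a set of edges with its indicator vector. Inequalities, congruences, minima and absolute values of vectors are taken coordinatewise. The size of a set $S$ is $\#S$. A nonnegative sequence $(z_i)$ is \emph{log-concave} if $z_{i-1}z_{j+1}\le z_iz_j$ whenever $i\le j$. Equivalently, $z_i^2\ge z_{i-1}z_{i+1}$ for all $i$ and the support of the sequence is an interval.

\section{Statement of results} \label{sec:results}

\subsection{Factors of a given size}

Our main result implies Conjecture~\ref{conj:wagner}.

\begin{theorem} \label{thm:main}
For every graph $G$ with $m$ edges and all $f,g$, the sequence $N_j/\binom mj$, $0\le j\le m$, is log-concave. In particular, $(N_j)$ is unimodal, and
\begin{equation} \label{eq:ulc}
  N_j^2\ \ge\ \Bigl(1+\frac1j\Bigr)\Bigl(1+\frac1{m-j}\Bigr)N_{j-1}N_{j+1}
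  \qquad (1\le j\le m-1).
\end{equation}
\end{theorem}

Equality holds in \eqref{eq:ulc} when the constraints are vacuous, since then $N_j=\binom mj$.

A slightly weaker inequality holds one monomial at a time. Give each edge a variable $\lambda_e$, and let $N_j(\lambda)$ be the sum of $\prod_{e\in F}\lambda_e$ over all $(f,g)$-factors $F$ with $j$ edges.

\begin{theorem} \label{thm:coef}
For $1\le a\le b$, every coefficient of the polynomial
\[
  a\,N_a(\lambda)N_b(\lambda)-(b+1)\,N_{a-1}(\lambda)N_{b+1}(\lambda)
\]
is nonnegative.
\end{theorem}

\subsection{Prescribed degrees}

Fix capacities $c\in(\ZZ_{\ge0}\cup\{\infty\})^E$. For $d\in\ZZ^V$, let
\[
  Z(d)=\#\{x\in\ZZ^E : 0\le x\le c,\ \partial x=d\}.
\]
For $c\equiv1$ this counts the spanning subgraphs of $G$ with degree sequence $d$. For $G=K_n$ and $c\equiv\infty$ it counts symmetric contingency tables with zero diagonal.

\begin{theorem} \label{thm:degrees}
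For every graph $G$, all capacities, and all $d,w\in\ZZ^V$, the sequence $\bigl(Z(d+2iw)\bigr)_{i\in\ZZ}$ is log-concave.
\end{theorem}

The factor $2$ cannot be removed.

\begin{example} \label{ex:triangles}
Let $G$ consist of two disjoint triangles, and let $c\equiv1$. Then $Z(0)=Z(2\cdot\one)=1$, but $Z(\one)=0$.
\end{example}

Section~\ref{sec:degrees} draws consequences for regular subgraphs and magic labelings. Section~\ref{sec:weighted} extends Theorems~\ref{thm:main} and~\ref{thm:degrees} to log-concave weights.

\section{Double swapping trick} \label{sec:trick}

We work with integer vectors throughout, so that one argument covers both subgraphs and edges with multiplicities.

\begin{definition}
A \emph{box} is a set of the form
\[
  \cB=\{x\in\ZZ^E:\ell\le\Gamma x\le h\},
\]
where $\ell\in\ZZ^{E\sqcup V}$ and $h\in(\ZZ\cup\{\infty\})^{E\sqcup V}$. A \emph{window} is a set of the form
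\[
  W(\pi,r)=\{y\in\ZZ^E: y\equiv\pi \ (\mathrm{mod}\ 2),\ \abs{\Gamma y}\le r\},
\]
where $\pi\in\ZZ^E$ and $r\in\ZZ^{E\sqcup V}$.
\end{definition}

The $(f,g)$-factors form the box with $\ell=(0,f)$ and $h=(\one,g)$. Every window is finite, and it is empty if $r$ has a negative entry.

Swapping values between two vectors $x$ and $x'$ preserves their sum. Once the sum is fixed, the pair is described by its difference, and the difference ranges over a window.

\begin{lemma}[First swap] \label{lem:first}
Let $\cB$ be a box and let $s\in\ZZ^E$. The map $(x,x')\mapsto x-x'$ is a bijection from $\{(x,x')\in\cB\times\cB: x+x'=s\}$ onto $W(s,r)$, where $r=\min(\Gamma s-2\ell,\ 2h-\Gamma s)$.
\end{lemma}

\begin{proof}
The inverse map sends $y$ to the pair $\bigl(\frac12(s+y),\frac12(s-y)\bigr)$. These vectors are integral exactly when $y\equiv s \pmod 2$. In that case both lie in $\cB$ exactly when $2\ell\le\Gamma s\pm\Gamma y\le2h$ for both signs, that is, when $\abs{\Gamma y}\le r$.
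\end{proof}

We want to compare two slices of a window. Let $L\colon\ZZ^E\to\ZZ^k$ be a linear map. For a window $W$ and $p\in\ZZ^k$, write
\[
  W_p=\{y\in W: Ly=p\}.
\]

\begin{definition} \label{def:reduce}
A vector $y'\in\ZZ^E$ is a \emph{shrinking} of $y$ if $y'\equiv y\pmod 2$ and $\abs{\Gamma y'}\le\abs{\Gamma y}$. We say that $p$ \emph{reduces to} $q$ under $L$ if every $y\in\ZZ^E$ with $Ly=p$ has a shrinking $y'$ with $Ly'=q$.
\end{definition}

A window contains all shrinkings of its elements. So if $p$ reduces to $q$, then $W_q$ is nonempty whenever $W_p$ is. The next proposition turns this existence statement into an inequality.

\begin{proposition}[Double swapping trick] \label{prop:double}
If $p$ reduces to $q$ under $L$, then $\#W_p\le\#W_q$ for every window $W$.
\end{proposition}

The proof rests on an identity. For $W=W(\pi,r)$ and $a\in\ZZ^E$, define the window
\[
  W^a=W(\pi+a,\ r-\abs{\Gamma a}).
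\]

\begin{lemma}[Second swap] \label{lem:second}
For every window $W$ and every $p\in\ZZ^k$,
\begin{equation} \label{eq:second}
  \#W_p\,(\#W_p-1)=\sum_{\substack{a\in\ZZ^E\setminus\{0\}\\ La=0}}\#(W^a)_p .
\end{equation}
\end{lemma}

\begin{proof}
Any two elements $y,y'$ of $W$ are congruent modulo $2$. So they can be written uniquely as $y=z+a$ and $y'=z-a$ with $z,a\in\ZZ^E$.

Now let $z,a\in\ZZ^E$ be arbitrary. Both of $z\pm a$ are congruent to $\pi$ exactly when $z\equiv\pi+a\pmod 2$. Since $\max(\abs{\alpha+\beta},\abs{\alpha-\beta})=\abs\alpha+\abs\beta$ for real $\alpha,\beta$, both satisfy $\abs{\Gamma(z\pm a)}\le r$ exactly when $\abs{\Gamma z}\le r-\abs{\Gamma a}$. Finally, both satisfy $L(z\pm a)=p$ exactly when $Lz=p$ and $La=0$.

Hence the pairs in $W_p\times W_p$ correspond bijectively to the pairs $(z,a)$ with $La=0$ and $z\in(W^a)_p$. The two vectors of a pair are distinct exactly when $a\ne0$.
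\end{proof}

The index set of the sum in \eqref{eq:second} does not depend on $p$. It plays the role of the invariant conflict graph in Zhao's argument.

\begin{example}
Let $G=K_{1,4}$, let $W=\{-1,1\}^E$, and let $L=\sigma$. Then $\#W_2=4$ and $\#W_0=6$. Twelve vectors $a$ have one entry $1$, one entry $-1$ and two zeros. Each contributes $1$ to \eqref{eq:second} when $p=2$, and $2$ when $p=0$. Six more vectors $a$ have two entries of each sign, and these contribute $0$ and $1$ respectively. So the identity reads $4\cdot3=12$ and $6\cdot5=24+6$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:double}]
Let $W=W(\pi,r)$. If $r$ has a negative entry, then $W$ is empty and there is nothing to prove. For $r\ge0$ we use induction on $\sum_{e\in E}r_e$.

Let $a\ne0$. The vector $r-\abs{\Gamma a}$ either has a negative entry, or is nonnegative with a strictly smaller sum over $E$. In both cases $\#(W^a)_p\le\#(W^a)_q$. Put $P=\#W_p$ and $Q=\#W_q$. Applying Lemma~\ref{lem:second} to $p$ and to $q$ gives $P(P-1)\le Q(Q-1)$, that is,
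\[
  (P-Q)(P+Q-1)\le0 .
\]
If $P>Q$, this forces $P=1$ and $Q=0$. But the element of $W_p$ has a shrinking $y'$ with $Ly'=q$, and this $y'$ lies in $W_q$. Therefore $P\le Q$.
\end{proof}

Combining the proposition with Lemma~\ref{lem:first} gives the form that we will use.

\begin{corollary} \label{cor:pairs}
Suppose that $p$ reduces to $q$ under $L$. Let $\cB$ be a box and let $s\in\ZZ^E$. Among the pairs $(x,x')\in\cB\times\cB$ with $x+x'=s$, the number with $L(x-x')=p$ is at most the number with $L(x-x')=q$.
\end{corollary}

\section{Swapping along trails} \label{sec:trails}

In this section we produce the shrinkings required by Definition~\ref{def:reduce}. The tool is the classical decomposition into alternating trails.

Let $y\in\ZZ^E$. Take $\abs{y_e}$ copies of each edge $e$, colored red if $y_e>0$ and blue if $y_e<0$. At each vertex, pair red half-edges with blue half-edges in any way, until one color runs out. Call the unpaired half-edges \emph{loose}. There are exactly $\abs{\partial y(v)}$ loose half-edges at $v$. They are all red if $\partial y(v)>0$, and all blue if $\partial y(v)<0$.

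Following the pairings partitions the copies into \emph{trails}, along which the colors alternate. A trail is either closed, or open with a loose half-edge at each end. The \emph{excess} of a trail is its number of red edges minus its number of blue edges. Every excess lies in $\{-1,0,1\}$, and the excesses add up to $\sigma(y)$.

\begin{definition}
Let $\mathcal T$ be a set of trails. To \emph{swap} $\mathcal T$, exchange red and blue on every trail in $\mathcal T$. The \emph{result} is the vector $y'\in\ZZ^E$ in which $y'_e$ is the new number of red copies of $e$ minus the new number of blue copies.
\end{definition}

\begin{lemma} \label{lem:trail}
The result of swapping any set of trails is a shrinking of $y$.
\end{lemma}

\begin{proof}
The entry $y'_e$ is a sum of $\abs{y_e}$ signs. Hence $y'_e\equiv y_e\pmod 2$ and $\abs{y'_e}\le\abs{y_e}$. Two paired half-edges belong to the same trail, so they still have opposite colors after the swap. Thus only the loose half-edges contribute to $\partial y'(v)$, and $\abs{\partial y'(v)}\le\abs{\partial y(v)}$.
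\end{proof}

We need three reductions.

\begin{lemma} \label{lem:size}
Let $t\ge0$ be an integer.
\begin{enumerate}
\item[(a)] Under $Ly=\sigma(y)$, the value $t+2$ reduces to $t$.
\item[(b)] Fix an edge $e$. Under $Ly=(y_e,\sigma(y))$, the value $(1,t+2)$ reduces to $(-1,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\sigma(y)=t+2>0$, then some trail has excess $1$. Swapping it lowers $\sigma$ by $2$.

(b) Let $y_e=1$ and $\sigma(y)=t+2$. The edge $e$ has a single copy. Let $T$ be the trail containing it, and let $\varepsilon\in\{-1,0,1\}$ be the excess of $T$. The other trails have total excess $t+2-\varepsilon$, so at least $1-\varepsilon$ of them have excess $1$. Swap $T$ together with $1-\varepsilon$ of these. Then $y'_e=-1$, and $\sigma$ drops by $2\varepsilon+2(1-\varepsilon)=2$.
\end{proof}

The third reduction uses Petersen's theorem \cite{Petersen}: every regular graph of positive even degree, with loops and parallel edges allowed, has a spanning $2$-regular subgraph.

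\begin{lemma} \label{lem:petersen}
Let $w\in\ZZ^V$ and let $k\ge0$ be an integer. Under $Ly=\partial y$, the value $2(k+2)w$ reduces to $2kw$.
\end{lemma}

\begin{proof}
We may assume that $w\ne0$. Let $\partial y=2(k+2)w$. Divide the loose half-edges at each vertex $v$ into $\abs{w_v}$ groups of size $2(k+2)$. Form an auxiliary graph whose vertices are the groups and whose edges are the open trails, each trail joining the groups that contain its two ends. This graph is $2(k+2)$-regular, so it has a spanning $2$-regular subgraph. Swap the trails of that subgraph.

Exactly two half-edges in each group change color. So at $v$, exactly $2\abs{w_v}$ loose half-edges change color, and all of them had the color given by the sign of $w_v$. Hence $\partial y'=\partial y-4w=2kw$.
\end{proof}

\section{Counting factors by size} \label{sec:size}

Fix $f$ and $g$, and refer to $(f,g)$-factors simply as factors. For $s\in\{0,1,2\}^E$, let $P_{i,j}(s)$ be the number of ordered pairs $(F,F')$ of factors with
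\[
  \#F=i,\qquad \#F'=j,\qquad F+F'=s .
\]
This is the coefficient of $\prod_e\lambda_e^{s_e}$ in $N_i(\lambda)N_j(\lambda)$. Let $\gamma(s)$ be the number of entries of $s$ equal to $2$. Every pair counted by $P_{i,j}(s)$ has $\#(F\cap F')=\gamma(s)$.

\begin{lemma} \label{lem:fiber}
For $1\le a\le b$ and every $s\in\{0,1,2\}^E$,
\begin{equation} \label{eq:fiber}
  \bigl(b+1-\gamma(s)\bigr)\,P_{b+1,a-1}(s)\ \le\ \bigl(a-\gamma(s)\bigr)\,P_{b,a}(s).
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish unless $\sigma(s)=a+b$, so assume this, and put $t=b-a$. Consider the pairs of factors with $F+F'=s$. Such a pair has sizes $(b+1,a-1)$ exactly when $\sigma(F-F')=t+2$, and sizes $(b,a)$ exactly when $\sigma(F-F')=t$.

Fix an edge $e$. By Lemma~\ref{lem:size}(b) and Corollary~\ref{cor:pairs}, the number of pairs of sizes $(b+1,a-1)$ with $e\in F\setminus F'$ is at most the number of pairs of sizes $(b,a)$ with $e\in F'\setminus F$. Now sum over $e$. Each pair of the first kind is counted $b+1-\gamma(s)$ times, and each pair of the second kind is counted $a-\gamma(s)$ times.
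\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coef}]
If $\gamma(s)>a$, then $P_{b+1,a-1}(s)=P_{b,a}(s)=0$. Otherwise \eqref{eq:fiber} gives
\[
  P_{b+1,a-1}(s)\le\frac{a-\gamma(s)}{b+1-\gamma(s)}\,P_{b,a}(s)\le\frac a{b+1}\,P_{b,a}(s). \qedhere
\]
\end{proof}

Setting all $\lambda_e=1$ already proves Conjecture~\ref{conj:wagner}. To reach the sharp factor in \eqref{eq:ulc}, we keep the dependence on $\gamma(s)$ and use the following estimate (compare \cite{KN}).

\begin{lemma} \label{lem:kernel}
Let $u$ be a real function on the $j$-element subsets of an $m$-element set. Then
\[
  \sum_{F,F'}\frac{u(F)\,u(F')}{1+\#(F\setminus F')}\ \ge\ \frac{m+1}{(j+1)(m-j+1)}\Bigl(\sum_Fu(F)\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Let $K$ be the matrix indexed by the $j$-element subsets with entries
\[
  K(F,F')=\frac1{1+\#(F\setminus F')}=\int_0^1\bigl(\sqrt\xi\bigr)^{\#(F\triangle F')}\,d\xi .
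\]
For each $\xi\in[0,1]$, the integrand is a principal submatrix of the $m$th Kronecker power of the positive semidefinite matrix $\left(\begin{smallmatrix}1&\sqrt\xi\\ \sqrt\xi&1\end{smallmatrix}\right)$. Hence $K$ is positive semidefinite. By Vandermonde's identity, every row of $K$ has sum
\[
  \theta=\sum_{i\ge0}\frac1{i+1}\binom ji\binom{m-j}i
  =\frac1{j+1}\sum_{i\ge0}\binom{j+1}{j-i}\binom{m-j}i=\frac1{j+1}\binom{m+1}j .
\]
So the constant vector is an eigenvector with eigenvalue $\theta$. Write $u$ as a constant vector plus a vector orthogonal to the constants. Then
\[
  u^{\mathsf T}Ku\ \ge\ \frac{\theta}{\binom mj}\Bigl(\sum_Fu(F)\Bigr)^2,
  \qquad\text{and}\qquad
  \frac{\theta}{\binom mj}=\frac{m+1}{(j+1)(m-j+1)} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:coef} gives $N_{a-1}N_{b+1}\le N_aN_b$ for $1\le a\le b$, so the support of $(N_j)$ is an interval. It remains to prove \eqref{eq:ulc}.

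Apply Lemma~\ref{lem:fiber} with $a=b=j$. A pair counted by $P_{j,j}(s)$ has $\#(F\setminus F')=j-\gamma(s)$. Summing over all $s$ with $\gamma(s)\le j$, we get
\[
  N_{j-1}N_{j+1}\ \le\ \sum_{F,F'}\Bigl(1-\frac1{1+\#(F\setminus F')}\Bigr),
\]
where $F$ and $F'$ range over the factors with $j$ edges. Now apply Lemma~\ref{lem:kernel} to the indicator function of these factors. This yields
\[
  N_{j-1}N_{j+1}\le\Bigl(1-\frac{m+1}{(j+1)(m-j+1)}\Bigr)N_j^2=\frac{j(m-j)}{(j+1)(m-j+1)}\,N_j^2 ,
\]
which is \eqref{eq:ulc}.
\end{proof}

\section{Prescribed degrees} \label{sec:degrees}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Write $z_i=Z(d+2iw)$. Fix $i\le j$ and put $k=j-i$. Let $\cB$ be the box with $\ell=0$ and $h=(c,\infty)$. Consider the pairs $(x,x')\in\cB\times\cB$ whose sum $s$ satisfies
\[
  \partial s=2d+2(i+j)w .
\]
Those with $\partial(x-x')=2(k+2)w$ are exactly the pairs counted by $z_{j+1}z_{i-1}$. Those with $\partial(x-x')=2kw$ are exactly the pairs counted by $z_jz_i$. By Lemma~\ref{lem:petersen} and Corollary~\ref{cor:pairs}, for each $s$ there are at most as many pairs of the first kind as of the second. Summing over $s$ gives $z_{i-1}z_{j+1}\le z_iz_j$.
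\end{proof}

Let $R_k(G)$ be the number of spanning $k$-regular subgraphs of $G$. Let $H_k(G)$ be the number of labelings of the edges by nonnegative integers with sum $k$ at every vertex. These are the magic labelings studied by Stanley \cite{Stanley}.

\begin{corollary} \label{cor:regular}
For every graph $G$, each of the four sequences
\[
  \bigl(R_{2i}(G)\bigr)_i,\qquad \bigl(R_{2i+1}(G)\bigr)_i,\qquad \bigl(H_{2i}(G)\bigr)_i,\qquad \bigl(H_{2i+1}(G)\bigr)_i
\]
is log-concave. If $G$ is $2r$-regular, then $R_0(G)\le R_2(G)\le\dots\le R_{2\lfloor r/2\rfloor}(G)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:degrees} with $w=\one$, with $d=0$ or $d=\one$, and with $c\equiv1$ or $c\equiv\infty$. If $G$ is $2r$-regular, then taking complements gives $R_{2i}(G)=R_{2r-2i}(G)$. A symmetric log-concave sequence is nondecreasing up to its middle.
\end{proof}

\begin{remark}
Take $G=K_n$. For odd $n$, the corollary says that the number of labeled regular graphs on $n$ vertices is log-concave over all possible degrees. For even $n$, it treats the even and odd degrees separately. Our method does not compare the two classes, because the smaller windows in Lemma~\ref{lem:second} include instances like Example~\ref{ex:triangles}.
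\end{remark}

\section{Weighted generalizations} \label{sec:weighted}

For each $i\in E\sqcup V$, let $\phi_i\colon\ZZ\to\RR_{\ge0}$ be a log-concave sequence that vanishes on the negative integers. Define the \emph{weight} of $x\in\ZZ^E$ by
\[
  \phi(x)=\prod_{e\in E}\phi_e(x_e)\prod_{v\in V}\phi_v\bigl(\partial x(v)\bigr).
\]
Indicator functions of intervals give back the boxes used above. Corollary~\ref{cor:pairs} extends to these weights.

\begin{proposition} \label{prop:weighted}
Suppose that $p$ reduces to $q$ under $L$. Then for every $s\in\ZZ^E$,
\[
  \sum_{\substack{x+x'=s\\ L(x-x')=p}}\phi(x)\phi(x')\ \le\ \sum_{\substack{x+x'=s\\ L(x-x')=q}}\phi(x)\phi(x').
\]
\end{proposition}

\begin{proof}
We may assume that $s\ge0$, since otherwise both sides vanish. For $i\in E\sqcup V$, put $n_i=(\Gamma s)_i$. For integers $\tau\equiv n_i\pmod 2$, define
\[
  \psi_i(\tau)=\phi_i\Bigl(\frac{n_i+\tau}2\Bigr)\,\phi_i\Bigl(\frac{n_i-\tau}2\Bigr).
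\]
This function is even and vanishes for $\abs\tau>n_i$. By log-concavity it is nonincreasing in $\abs\tau$. Hence it is a nonnegative linear combination of the indicators of the conditions $\abs\tau\le r_i$, for $0\le r_i\le n_i$.

The pairs with sum $s$ correspond to the vectors $y=x-x'$ with $y\equiv s\pmod 2$, and
\[
  \phi(x)\phi(x')=\prod_{i\in E\sqcup V}\psi_i\bigl((\Gamma y)_i\bigr).
\]
Expanding the product writes this function of $y$ as a finite nonnegative linear combination of indicators of windows $W(s,r)$. Apply Proposition~\ref{prop:double} to each window.
\end{proof}

Define the finite sums
\[
  M_j=\sum_{\sigma(x)=j}\phi(x)\qquad\text{and}\qquad Z^\phi(d)=\sum_{\partial x=d}\phi(x).
\]

\begin{theorem} \label{thm:weighted}
For every graph $G$ with $m$ edges and all weights as above, the following hold.
\begin{enumerate}
\item[(a)] The sequence $(M_j)$ is log-concave.
\item[(b)] If every edge weight $\phi_e$ is supported on $\{0,1\}$, then $M_j/\binom mj$, $0\le j\le m$, is log-concave.
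\item[(c)] For all $d,w\in\ZZ^V$, the sequence $\bigl(Z^\phi(d+2iw)\bigr)_{i\in\ZZ}$ is log-concave.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $a\le b$. By Lemma~\ref{lem:size}(a), the value $b-a+2$ reduces to $b-a$ under $\sigma$. Apply Proposition~\ref{prop:weighted} and sum over all $s$ with $\sigma(s)=a+b$. The result is $M_{a-1}M_{b+1}\le M_aM_b$.

(b) Only subsets of $E$ have nonzero weight. Redefine $P_{i,j}(s)$ as the sum of $\phi(F)\phi(F')$ over all pairs of subsets of sizes $(i,j)$ with $F+F'=s$. The proof of Lemma~\ref{lem:fiber} goes through with Proposition~\ref{prop:weighted} in place of Corollary~\ref{cor:pairs}. Summing over $s$ as before gives
\[
  M_{j-1}M_{j+1}\le\sum_{\#F=\#F'=j}\phi(F)\phi(F')\Bigl(1-\frac1{1+\#(F\setminus F')}\Bigr).
\]
Lemma~\ref{lem:kernel} with $u=\phi$ now gives \eqref{eq:ulc} for $(M_j)$. The support is an interval by (a).

(c) Let $i\le j$ and $k=j-i$. By Lemma~\ref{lem:petersen}, we may apply Proposition~\ref{prop:weighted} with $L=\partial$, $p=2(k+2)w$ and $q=2kw$. Then sum over all $s$ with $\partial s=2d+2(i+j)w$.
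\end{proof}

\begin{remark}
The hypothesis on the vertex weights in (b) is necessary. Let $G=K_{1,m}$, give the center an arbitrary weight sequence $u$, and let every other weight equal $1$ on $\{0,1\}$. Then $M_j/\binom mj=u(j)$. So the log-concave sequences are exactly the degree weights for which (b) holds on all graphs.
\end{remark}

\end{document}
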